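\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\Var}{\operatorname{Var}}

\title{\bf Optimal Approximate Cloaking by Coated SH and FSH Linings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The regularized acoustic cloaks of Li, Liu and Sun \cite{LLS}, lined with a sound-hard (SH) layer or with its finite realization (FSH), have scattering amplitude of order $\rho^N$ in $\R^N$, $N\geq2$. Here $\rho$ is the regularization parameter. We ask how far this can be lowered when the parameters of the cloak may be changed by a bounded factor, so that the cloak becomes no more singular. On any band of frequencies the optimal order is $\rho^{N+2}$. The lower bound holds for every Lipschitz geometry and for all measurable, anisotropic, non-dispersive media. At one prescribed frequency we construct a cloak whose amplitude is at most $\rho^{c/\rho}$. Up to the value of $c$, this is optimal among radial scalar corrections of bounded variation. Both rates are also attained with a lossy layer, uniformly in the cloaked contents.
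\end{abstract}

\section{Introduction}

A cloak is a layer of material that hides both itself and what it encloses from exterior wave measurements. The designs of Greenleaf, Lassas and Uhlmann \cite{GLU} and of Pendry, Schurig and Smith \cite{PSS} come from a change of variables that opens a point into a cavity, and they require singular materials. Kohn, Shen, Vogelius and Weinstein \cite{KSVW} proposed opening a region of small diameter $\rho$ instead. The parameter $\rho$ then measures how singular the materials are, and the problem is to make the device as hard to see as possible for a given $\rho$.

For the Helmholtz equation the answer depends on the lining of the cavity. Sound-soft linings and their lossy realizations give $|\ln\rho|^{-1}$ in 2D and $\rho$ in 3D \cite{KOVW,Liu}. Li, Liu and Sun \cite{LLS} obtained $\rho^N$ with an SH lining, and with an FSH lining for spherical geometry and uniform contents. General geometries and contents were treated in \cite{LS,LLRU}, with the same order $\rho^N$.

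Ammari, Kang, Lee and Lim \cite{AKLL1,AKLL2} suggested coating the small region, before it is blown up, with layers that cancel its first multipoles. For the conductivity equation this scheme was developed in \cite{HV,GL}. Sun and Deng \cite{SD} proved that the required coatings exist, and Deng, Liu and Tao \cite{DLT} constructed noncircular ones. For the Helmholtz equation in 2D, it is shown in \cite{AKLL2} that an \emph{S-vanishing structure of order $m$ at low frequencies} would give $o(\rho^{2m})$ on a band of frequencies. Such structures are sought numerically there. Their existence for general $m$, at low frequencies or at one fixed frequency, has to our knowledge remained open.

In this work we consider all cloaks whose parameters lie within a bounded factor of those of the SH construction. On a band of frequencies, we prove that the best possible order is exactly $\rho^{N+2}$. It is attained by a classical neutral coating \cite{HS}, which is the case $m=1$ of \cite{AKLL2}. The new assertion is that no coating does better; in particular, the low-frequency structures of \cite{AKLL2} do not exist for $m\geq2$. At one prescribed frequency the situation is very different. An arbitrarily small relative change of the parameters cancels a number of multipoles proportional to $1/\rho$, and lowers the amplitude to $\rho^{c/\rho}$. We also prove a matching lower bound in a class of radial media that contains this construction.

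Our construction, like the small-core argument of \cite{SD}, solves a perturbed moment problem by a fixed point theorem. The main point here is an estimate that is uniform in the number of moments. The lower bound on a band combines the time-delay identity \cite{Smith} with a topological theorem of \v{C}ernavski\u{\i} and V\"ais\"al\"a \cite{Cer,Vai}. The positivity behind it is analogous to the sign property of Burnett coefficients in homogenization \cite{COV}. Other limitations on broadband cloaking, based on causality and sum rules, can be found in \cite{Nor,CM,CMW}.

Section 2 describes the cloaks and states the main theorems. Section 3 gives the constructions, and Sections 4 and 5 prove the lower bounds. Section 6 treats the lossy layer. Section 7 compares the schemes and records what is left open.

\section{Transformation acoustics and the main estimates}

Let $D\Subset\Omega$ be bounded Lipschitz domains in $\R^N$, $N\geq2$, with $0\in D$ and $\R^N\setminus\bar D$ connected. Put $D_\rho=\rho D$ and $X_\rho=\R^N\setminus\bar D_\rho$. We write $B_r$ for the central ball of radius $r$, and fix $B=B_{R_0}\Supset\Omega$. We call $D$ \emph{ball-like} if $D=G(B_1)$ for a bi-Lipschitz map $G$ of $\R^N$ that is the identity outside a compact set. Convex domains are ball-like.

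For $\Lambda\geq1$, let $\mathcal M_\rho(\Lambda)$ be the set of real measurable media $(\sigma,q)$ on $X_\rho$, with $\sigma$ a symmetric matrix, such that
\[
\Lambda^{-1}I\leq\sigma\leq\Lambda I,\qquad \Lambda^{-1}\leq q\leq\Lambda,\qquad (\sigma,q)=(I,1)\ \text{ outside }\Omega .
\]
For the incident wave $u^i=e^{ikx\cdot d}$, the total field $u=u_d=u^i+u^s$ satisfies
\begin{equation}\label{eq:pde}
\nabla\cdot(\sigma\nabla u)+k^2qu=0\ \text{ in }X_\rho,
\end{equation}
with zero conormal derivative on $\partial D_\rho$ and with $u^s$ outgoing. The scattering amplitude $\A$ and the visibility $V$ are defined by
\[
u^s(r\hat x)=\frac{e^{ikr}}{r^{(N-1)/2}}\big\{\A(\hat x,d)+\Ord(r^{-1})\big\},\qquad V(k)=\max_{\hat x,d\in\mathbb S^{N-1}}|\A(\hat x,d)|.
\]

This is the problem in the virtual space. Let $F_\rho:\bar\Omega\setminus D_\rho\to\bar\Omega\setminus D$ be bi-Lipschitz and equal to the identity on $\partial\Omega$. The physical cloak consists of the push-forward
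\[
(F_\rho)_*(\sigma,q)=\Big(\frac{DF_\rho\,\sigma\,DF_\rho^T}{|\det DF_\rho|},\ \frac{q}{|\det DF_\rho|}\Big)\circ F_\rho^{-1}\quad\text{in }\Omega\setminus\bar D
\]
and a sound-hard layer on $\partial D$. By a change of variables it has the same amplitude $\A$, whatever $D$ contains. The SH construction of \cite{LLS} is $(\sigma_c^\rho,q_c^\rho)=(F_\rho)_*(I,1)$. Since the push-forward preserves inequalities, $\mathcal M_\rho(\Lambda)$ corresponds exactly to the physical media $(\tilde\sigma,\tilde q)$ with
\[
\Lambda^{-1}\sigma_c^\rho\leq\tilde\sigma\leq\Lambda\sigma_c^\rho,\qquad \Lambda^{-1}q_c^\rho\leq\tilde q\leq\Lambda q_c^\rho\qquad\text{in }\Omega\setminus\bar D.
\]
Some restriction of this kind is needed, for otherwise one could improve any rate by using a smaller $\rho$.

Our main results follow. In both theorems $0<\rho<\rho_0$, and the positive constants $c,C,\rho_0$ depend only on $D$, $\Omega$, $\Lambda$ and the given wave numbers.

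\begin{thm}\label{thm:band}
Let $0<k_1<k_2$.

{\rm(i)} If $D$ is ball-like, there are $\Lambda=\Lambda(D)$ and media in $\mathcal M_\rho(\Lambda)$ with
\[
\sup_{k_1\leq k\leq k_2}V(k)\leq C\rho^{N+2}.
\]
If $D=B_1$, any $\Lambda>1$ can be used.

{\rm(ii)} For every $D$ and every $\Lambda$, all media in $\mathcal M_\rho(\Lambda)$ satisfy
\[
\sup_{k_1\leq k\leq k_2}V(k)\geq c\rho^{N+2}.
\]
\end{thm}

A medium is \emph{radial} if $q=q(r)$ and $\sigma=\sigma_1(r)\hat x\hat x^T+\sigma_2(r)(I-\hat x\hat x^T)$.

\begin{thm}\label{thm:one}
Let $k>0$ be fixed.

{\rm(i)} If $D$ is ball-like, there are $\Lambda=\Lambda(D)$ and media in $\mathcal M_\rho(\Lambda)$ with
\[
V(k)\leq\rho^{c/\rho}.
\]
If $D=B_1$, any $\Lambda>1$ can be used. The media are then radial and piecewise constant, with $\sigma=\gamma(r)I$ and total variation $\Var\gamma\leq\Lambda-1$.

{\rm(ii)} Let $D=B_1$ and let $\Lambda$ be arbitrary. Every radial medium in $\mathcal M_\rho(\Lambda)$ satisfies $V(k)\geq\exp(-\rho^{-C})$. If moreover $\sigma=\gamma(r)I$ with $\Var\gamma\leq\Lambda$, then
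\[
V(k)\geq\rho^{C/\rho}.
\]
\end{thm}

We shall use the weak form of \eqref{eq:pde}. Let $T_k$ be the outgoing Dirichlet-to-Neumann map on $\partial B$. It is symmetric, depends smoothly on $k$, and satisfies $\Re\int_{\partial B}\bar wT_kw\leq0$. On $\mathcal H=H^1(B\setminus\bar D_\rho)$ set
\[
a_k(w,\varphi)=\int_{B\setminus D_\rho}(\sigma\nabla w\cdot\nabla\varphi-k^2qw\varphi)-\int_{\partial B}\varphi\,T_kw,\qquad l_d(\varphi)=\int_{\partial B}(\partial_ru^i-T_ku^i)\varphi .
\]
The problem reads $a_k(u_d,\cdot)=l_d$. By Rellich's lemma, null vectors of $a_k$ vanish on $\partial B$. So, by the Fredholm alternative, a solution exists and $\A$ is well defined. Green's formula gives \cite{CK}
\begin{equation}\label{eq:far}
\A(\hat x,d)=c_k\int_{\partial B_R}\big(u^s\partial_re^{-ik\hat x\cdot y}-e^{-ik\hat x\cdot y}\partial_ru^s\big)=c_k\,l_{-\hat x}(u^s),\qquad R\geq R_0,
\end{equation}
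where $c_k$ is a fixed nonzero multiple of $k^{(N-3)/2}$. Hence, if $u'_d$ and $\A'$ belong to another scatterer in $\Omega$,
\begin{equation}\label{eq:recip}
\A'(\hat x,d)-\A(\hat x,d)=c_k\,a_k(u'_d-u_d,u_{-\hat x}).
\end{equation}

\section{Near-cloak construction with a layered coating}

Let $D=B_1$, and let $(\gamma(r)I,q(r))$ equal $(I,1)$ for $r>r_*$. We take $r_*$ as the unit of length. The wave number becomes $\kappa=kr_*$ and the obstacle has radius $\varrho=\rho/r_*$. Put
\[
\alpha=\tfrac{N-2}{2},\qquad\nu=\nu_n=n+\alpha,\qquad j_n(r)=r^{-\alpha}J_\nu(\kappa r),\qquad h_n(r)=r^{-\alpha}H^{(1)}_\nu(\kappa r).
\]
The radial factor of a spherical harmonic of degree $n$ solves
\begin{equation}\label{eq:mode}
(r^{N-1}\gamma u')'=\big(n(n+N-2)\gamma r^{N-3}-\kappa^2qr^{N-1}\big)u,\qquad u'(\varrho)=0.
\end{equation}
For $r>1$ it is a multiple of $j_n+d_nh_n$, where
\begin{equation}\label{eq:dn}
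d_n=-\frac{j_n'(1)-Y_nj_n(1)}{h_n'(1)-Y_nh_n(1)},\qquad Y_n=\frac{u'(1+)}{u(1)} .
\end{equation}
Up to a factor depending only on $k$ and $N$, the $d_n$ are the eigenvalues of the integral operator with kernel $\A$. Therefore
\begin{equation}\label{eq:Vdn}
c\sup_n|d_n|\leq V(k)\leq C\sum_{n\geq0}(1+n)^{N-2}|d_n|.
\end{equation}

Write $Y_n^0=j_n'(1)/j_n(1)$. Suppose that $1/2\leq\gamma,q\leq2$ and that $\kappa$ is small. For $n\geq1$, multiplying \eqref{eq:mode} by $u$ and integrating gives $0<Y_n<\infty$. The standard small-argument bounds for Bessel functions give, at $r=1$ and uniformly in $n\geq1$,
\[
|j_n/h_n|\leq\frac{C(\kappa/2)^{2\nu}}{\Gamma(\nu)\Gamma(\nu+1)},\qquad|Y^0_n|\leq2n,\qquad\Re(h_n'/h_n)\leq-n/2 .
\]
Thus \eqref{eq:dn} yields
\begin{equation}\label{eq:tail}
|d_n|\leq\frac{C\kappa^{2n+N-2}}{n!\,(n-1)!}\min\{1,|Y_n-Y_n^0|\},\qquad n\geq1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:band}{\rm(i)}]
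Let $D=B_1$. Fix a large $L$, take $r_*=L\rho$, and use in $B_{L\rho}\setminus B_\rho$ the neutral coating
\[
\gamma=\frac{1+L^{-N}/(N-1)}{1-L^{-N}},\qquad q=\frac1{1-L^{-N}} .
\]
Here $\varrho=1/L$ is fixed, and $Y_0,Y_1$ are analytic in $\kappa^2$ near $0$. Integrating \eqref{eq:mode} for $n=0$ gives
\[
Y_0=-\kappa^2/N+\Ord(\kappa^4)=Y_0^0+\Ord(\kappa^4).
\]
So $d_0=\Ord(\kappa^{N+2})$ by \eqref{eq:dn}. For $n=1$ and $\kappa=0$ the solution in the coating is $r+L^{-N}r^{1-N}/(N-1)$. Hence $Y_1=1+\Ord(\kappa^2)=Y_1^0+\Ord(\kappa^2)$. The estimate now follows from \eqref{eq:Vdn} and \eqref{eq:tail}.

If $D=G(B_1)$, push this medium forward by $x\mapsto\rho G(x/\rho)$. This map takes $B_\rho$ to $D_\rho$, is the identity outside $B_{C\rho}$, and has bi-Lipschitz constants independent of $\rho$.
\end{proof}

The next proposition is the basis of Theorem \ref{thm:one}(i).

\begin{prop}\label{prop:cancel}
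There are $\kappa_0,L_0,C>0$, depending only on $N$, with the following property. Let $0<\kappa\leq\kappa_0$, $L\geq L_0$, and let $M\geq1$ be an integer with $3LM\varrho\leq1$. Then there are positive $\gamma,q$, constant on each of $4M+1$ shells filling $\varrho<r<1$, such that $d_0=d_1=\dots=d_M=0$ and
\begin{equation}\label{eq:small}
|\gamma-1|+|q-1|\leq C\min\{L^{-N},(\varrho/r)^N\},\qquad\Var\gamma\leq CL^{-N}.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: a norm for the modes $1,\dots,M$.} For $\xi=(\xi_n)\in\R^M$, let $\|\xi\|$ be the least total variation of a real measure $\mu$ on $[0,1]$ with $\xi_n=\int s^{n-1}d\mu(s)$ for $1\leq n\leq M$. Multiplicative convolution of measures shows that $\R^M$, with the componentwise product, is a Banach algebra with $\|1\|=1$. We identify an expression in $n$ with the corresponding vector. Using point masses and the measure $s^bds$, we get
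\begin{equation}\label{eq:norms}
\|r^{2\nu}\|=r^N\quad(0\leq r\leq1),\qquad\|(n+b)^{-1}\|\leq(1+b)^{-1}\quad(b\geq0).
\end{equation}

Set $s_0=(L\varrho)^2$ and
\[
s_j=\frac{1+s_0}2-\frac{1-s_0}2\cos\frac{j\pi}{4M},\qquad r_j=\sqrt{s_j},\qquad0\leq j\leq4M .
\]
Let $P$ be a polynomial of degree less than $M$. Bernstein's inequality in the angular variable gives
\[
\max_{[s_0,1]}|P|\leq\max_j|P(s_j)|+\frac\pi8\max_{[s_0,1]}|P|.
\]
By the extremal property of Chebyshev polynomials, the maximum over $[0,1]$ exceeds that over $[s_0,1]$ at most by the factor
\[
\cosh\Big(M\ln\frac{1+L\varrho}{1-L\varrho}\Big)\leq\cosh(3ML\varrho)<2.
\]
So $\max_{[0,1]}|P|\leq4\max_j|P(s_j)|$. Apply the Hahn--Banach theorem to the functional $P\mapsto\int P\,d\mu$. It follows that every $\xi\in\R^M$ can be written as
\begin{equation}\label{eq:sample}
\xi_n=\sum_jx_js_j^{n-1},\qquad\text{with}\quad|x|_1:=\sum_j|x_j|\leq4\|\xi\|.
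\end{equation}

\emph{Step 2: the coating.} The unknowns are $x\in\R^{4M+1}$ with $|x|_1\leq28$, and $t\in[-t_0,t_0]$. The number $t_0=t_0(N)$ is chosen in Step 4. Put $b_j=x_j(\varrho/r_j)^N$ and
\[
\gamma(r)=\prod_{r_j>r}(1+b_j),\qquad q=\gamma\,\big(1+tL^{-N}\mathbf 1_{(\varrho,r_0)}\big).
\]
Then $\sum|b_j|\leq28L^{-N}$ and \eqref{eq:small} holds. We assume that
\[
\eta=(1+t_0)(\kappa^2+L^{-N})
\]
is small. The constants in the rest of the proof depend only on $N$, and not on $t_0$.

The regular free solution is $U=r^nF(r)$, where
\[
F(r)=\sum_{l\geq0}\frac{(-\kappa^2r^2/4)^l}{l!\,(\nu+1)\cdots(\nu+l)} .
\]
Write $u=Ug$ with $g(\varrho)=1$, and put $W=r^{N-1}U^2g'$. Then \eqref{eq:mode} becomes
\begin{equation}\label{eq:W}
\begin{aligned}
W(\varrho)&=-\varrho^{N-1}(UU')(\varrho),\\
W'&=-tL^{-N}\kappa^2r^{N-1}U^2g\,\mathbf 1_{(\varrho,r_0)}\quad\text{inside the shells},\\
W(r_j+)-W(r_j-)&=b_j\big[W(r_j-)+r_j^{N-1}(UU'g)(r_j)\big].
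\end{aligned}
\end{equation}
We have $d_n=0$ exactly when $W(1+)=0$.

\emph{Step 3: the modes $1,\dots,M$.} All estimates in this step are in the norm of Step 1. By \eqref{eq:norms}, $F-1$, $n(F-1)$ and $rF'$ are $\Ord(\kappa^2r^2)$. Hence
\[
r^{N-1}UU'=nr^{2\nu}H(r),\qquad H=F(F+rF'/n)=1+\Ord(\kappa^2),
\]
and, for $0<s\leq r\leq1$,
\[
K(s,r):=\int_s^rn\Big(\frac s\tau\Big)^{2\nu}F(\tau)^{-2}\,\frac{d\tau}\tau=\frac n{2\nu}\Big(1-\Big(\frac sr\Big)^{2\nu}\Big)+\Ord(\kappa^2)=\Ord(1).
\]
By \eqref{eq:W},
\[
W(r-)=n\int_{[\varrho,r)}s^{2\nu}d\omega(s),\qquad g(r)=1+\int_{[\varrho,r)}K(s,r)\,d\omega(s).
\]
Here $\omega=-H(\varrho)\delta_\varrho+\tilde\omega$ is an $\R^M$-valued measure. The measure $\tilde\omega$ has density $-tL^{-N}\kappa^2sF^2g/n$ on $(\varrho,r_0)$, and at $r_j$ it has the atom
\[
\omega_j=b_j\Big[\int_{[\varrho,r_j)}(s/r_j)^{2\nu}d\omega(s)+H(r_j)g(r_j)\Big].
\]
Let $T$ be the total variation of $\tilde\omega$. These formulas give $\|g\|\leq C(1+T)$ and $T\leq C\eta(1+T)$, so $T\leq C\eta$. For $r\geq r_0$ we have $\|(\varrho/r)^{2\nu}\|\leq L^{-N}$. Consequently
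\[
g(r_j)=g_\infty+\Ord(\eta),\qquad\omega_j=b_j\big(g_\infty+\Ord(\eta)\big),\qquad g_\infty:=1-\frac n{2\nu}.
\]
The inverse $g_\infty^{-1}=2-(N-2)/(n+N-2)$ has norm at most $3$. Also, $b_jr_j^{2\nu}=\varrho^Nx_js_j^{n-1}$. The density contributes at most $Ct_0L^{-N}\kappa^2r_0^{N+2}\leq C\eta\varrho^N$ to $W(1+)/n$, and the atom at $\varrho$ contributes at most $2\varrho^N$. Therefore
\begin{equation}\label{eq:R}
\frac{W(1+)}{n\varrho^Ng_\infty}=\sum_jx_js_j^{n-1}+\mathcal R(x,t),\qquad\|\mathcal R(x,t)\|\leq6+C\eta\leq7 .
\end{equation}

\emph{Step 4: the mode $0$ and the fixed point.} For $n=0$ we have $U=1+\Ord(\kappa^2)$ and $U'=\Ord(\kappa^2r)$. So \eqref{eq:W} gives
\[
\sup|W|\leq C(1+t_0)\kappa^2\varrho^N\sup|g|,\qquad|g-1|\leq C\varrho^{1-N}\sup|W|\leq C\eta\sup|g|.
\]
Thus $g=1+\Ord(\eta)$. Using \eqref{eq:W} again,
\begin{equation}\label{eq:R0}
\frac{W(1+)}{\kappa^2\varrho^N}=\mathcal R_0(x,t)-t\beta(x,t),\qquad\beta=r_0^{-N}\int_\varrho^{r_0}r^{N-1}U^2g\,dr\geq\frac1{2N}.
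\end{equation}
The term $\mathcal R_0$ collects the initial value and the jumps. It satisfies $|\mathcal R_0|\leq C+C\eta\leq C_0$, with $C_0$ independent of $t_0$. Take $t_0=2NC_0$, and then choose $\kappa_0$ and $L_0$ so that $\eta$ is as small as was required.

To $(x,t)$ assign the set of all $(x',t')$ such that
\[
|x'|_1\leq28,\qquad\sum_jx_j's_j^{n-1}=-\mathcal R(x,t),\qquad t'=\mathcal R_0(x,t)/\beta(x,t).
\]
This set is convex, and it is nonempty by \eqref{eq:sample} and \eqref{eq:R}. It lies in the compact convex set of unknowns. The assignment has closed graph, because $\mathcal R$, $\mathcal R_0$ and $\beta$ are continuous. Kakutani's theorem gives a fixed point, and there \eqref{eq:R} and \eqref{eq:R0} vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}{\rm(i)}]
Let $D=B_1$. Fix $r_*$ with $B_{r_*}\Subset\Omega$ and $kr_*$ small, and fix $L$ large in terms of $\Lambda$. Apply Proposition \ref{prop:cancel} with $M=\lfloor r_*/(3L\rho)\rfloor$. For small $\rho$, \eqref{eq:Vdn} and \eqref{eq:tail} give
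\[
V(k)\leq C\sum_{n>M}\frac{n^{N-2}}{n!\,(n-1)!}\leq M^{-M}\leq\rho^{c/\rho}.
\]
For ball-like $D$, push forward by $x\mapsto\rho G(x/\rho)$ as before.
\end{proof}

\section{Optimality on a frequency band}

The proof of Theorem \ref{thm:band}(ii) runs as follows. If the visibility is $o(\rho^{N+2})$, then $|u|$ is almost constant, even at the scale $\rho$. The phases of the total fields then behave like Cartesian coordinates near the obstacle. Such coordinates cannot exist at a sound-hard boundary.

We use the following facts on $H$-convergence \cite{MT}. A uniformly elliptic sequence of symmetric matrices $\sigma_j$ has a subsequence that $H$-converges to a symmetric $\sigma_*$ with the same bounds, and the limit is determined locally. Suppose that $w_j\rightharpoonup w$ in $H^1_{loc}$ and that $\nabla\cdot(\sigma_j\nabla w_j)$ is compact in $H^{-1}_{loc}$. Then $\sigma_j\nabla w_j\rightharpoonup\sigma_*\nabla w$, and $\sigma_j\nabla w_j\cdot\nabla w_j\to\sigma_*\nabla w\cdot\nabla w$ as distributions. We also use the De Giorgi--Nash--Moser theory \cite[Ch.~8]{GT}.

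By scaling and Poincar\'e's inequality on $B\setminus\bar D$, each $w\in\mathcal H$ has an extension $Ew$ to $B$ with
\begin{equation}\label{eq:ext}
\|Ew\|_{H^1(B)}\leq C\|w\|_{\mathcal H},\qquad\|\nabla Ew\|_{L^2(D_\rho)}\leq C\|\nabla w\|_{L^2(B_{R_0\rho}\setminus D_\rho)}.
\end{equation}
In particular, the obstacle does not spoil the Sobolev and Poincar\'e constants as $\rho\to0$.

\begin{lem}\label{lem:stab}
Let $\rho_j\to0$, and extend $(\sigma_j,q_j)\in\mathcal M_{\rho_j}(\Lambda)$ by $(I,1)$ to $D_{\rho_j}$. Suppose that $\sigma_j$ $H$-converges to $\sigma_*$ and that $q_j\to q_*$ weakly-$*$. Let $\mathcal K\subset(0,\infty)$ be compact. Assume that for $k\in\mathcal K$ the scattering problem for $(\sigma_*,q_*)$, without obstacle, has a unique solution $u_*$. Then, for large $j$,
\begin{equation}\label{eq:stab}
\|w\|_{\mathcal H}\leq C\|a_k(w,\cdot)\|_{\mathcal H^*},\qquad w\in\mathcal H,\quad k\in\mathcal K.
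\end{equation}
Moreover $\sup_{X_{\rho_j}}|u_j-u_*|\to0$ and $\A_j\to\A_*$, uniformly in $k\in\mathcal K$ and in the directions.
\end{lem}

\begin{proof}
If \eqref{eq:stab} fails, then along a subsequence there are $k^j\to k\in\mathcal K$ and unit vectors $w_j$ with $a_{k^j}(w_j,\cdot)\to0$ and $Ew_j\rightharpoonup w$ in $H^1(B)$. The fluxes $\sigma_j\nabla w_j$, extended by zero, are bounded in $L^2(B)$. They converge weakly to $\sigma_*\nabla w$ away from the origin, and hence in $B$. So $w$ solves the homogeneous limit problem, and $w=0$. Then $w_j\to0$ in $L^2$. Since $\Re\,a_{k^j}(w_j,\bar w_j)\to0$, also $\nabla w_j\to0$ in $L^2$, a contradiction.

Now let $k^j\to k$ and $d^j\to d$. The same argument gives $Eu_j\rightharpoonup u_*$. Interior H\"older estimates and Green's representation give $\A_j\to\A_*$, and uniform convergence outside each ball $B_r$. On $B_r\setminus D_{\rho_j}$, for $w$ with zero conormal derivative on the obstacle, Stampacchia's estimate reads
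\[
\sup|w|\leq\sup_{\partial B_r}|w|+Cr^2\sup|\nabla\cdot(\sigma_j\nabla w)|.
\]
The constant is uniform for large $j$, by \eqref{eq:ext}. Taking $w=u_j$ and $r$ small shows that the $u_j$ are uniformly bounded. Taking $w=u_j-u_*(0)$, and letting $j\to\infty$ and then $r\to0$, gives uniform convergence near the origin.
\end{proof}

\begin{lem}\label{lem:fold}
Let $(\sigma,q)$ be a real medium on a ball $U$ centered at the origin, bounded above and below by positive constants. Suppose that $\Phi\in H^1_{loc}(U;\R^N)$ satisfies
\begin{equation}\label{eq:morph}
\nabla\cdot(\sigma\nabla\Phi_i)=0,\qquad\sigma\nabla\Phi_i\cdot\nabla\Phi_l=q\,\delta_{il},\qquad1\leq i,l\leq N.
\end{equation}
Then $\Phi$ is not even in the last variable.
\end{lem}

\begin{proof}
By \eqref{eq:morph}, $\Phi$ is Lipschitz and is constant on no open set. For smooth $f$,
\begin{equation}\label{eq:chain}
\nabla\cdot(\sigma\nabla(f\circ\Phi))=q\,(\Delta f)\circ\Phi .
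\end{equation}
Let $\Gamma$ be the fundamental solution of $-\Delta$. If $N=2$, add a constant to make it positive on a sufficiently large ball.

First, $\Phi$ is open. We follow Fuglede's argument for harmonic morphisms \cite{Fug}. Suppose that the image of a ball $U'\subset U$ centered at $x_0$ omits points $y_m\to\Phi(x_0)$. By \eqref{eq:chain}, the functions $\Gamma(\Phi-y_m)$ are positive solutions of $\nabla\cdot(\sigma\nabla w)=0$ in $U'$. They tend to infinity at $x_0$, and so throughout $U'$ by Harnack's inequality. Thus $\Phi$ is constant on $U'$, which is false.

Second, the fibers of $\Phi$ are discrete. Fix $y\in\Phi(U)$ and a ball $U'\Subset U$ with $y\notin\Phi(\overline{U'})$. Let $g\in H_0^1(U)$ solve $-\nabla\cdot(\sigma\nabla g)=\mathbf 1_{U'}$. It is continuous and positive in $U$. Take $0\leq\eta\in C_c^\infty(B_2)$ with $\eta=1$ on $B_1$, and put
\[
\eta_s=s^{-N}\eta\big((\cdot-y)/s\big),\qquad f_s=(\Gamma*\eta_s)\circ\Phi\geq0.
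\]
Let $w_s\geq0$ solve $\nabla\cdot(\sigma\nabla w_s)=0$ with $f_s-w_s\in H_0^1(U)$. By \eqref{eq:chain}, uniformly for small $s$,
\[
\int_Ugq\,\eta_s\circ\Phi=\int_U\sigma\nabla g\cdot\nabla(f_s-w_s)=\int_{U'}(f_s-w_s)\leq\int_{U'}f_s\leq C.
\]
Each point of $\Phi^{-1}(y)$ is the center of a ball of radius $cs$ on which $\eta_s\circ\Phi=s^{-N}$. Letting $s\to0$, we see that a compact subset of $U$ contains only finitely many such points.

The \v{C}ernavski\u{\i}--V\"ais\"al\"a theorem \cite{Cer,Vai} states that a continuous, open, discrete map between $N$-manifolds is a local homeomorphism outside a set of topological dimension at most $N-2$. An even map fails to be locally injective at every point of $U\cap\{x_N=0\}$, a set of dimension $N-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:band}{\rm(ii)}]
Suppose the assertion is false. Then there are $\rho=\rho_j\to0$, media in $\mathcal M_\rho(\Lambda)$ and numbers $\delta=\delta_j>0$ with
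\[
V(k)\leq\delta\quad(k_1\leq k\leq k_2),\qquad\delta=o(\rho^{N+2}).
\]
We omit the index $j$. Pass to a subsequence with a limit $(\sigma_*,q_*)$ as in Lemma \ref{lem:stab}. Choose a compact interval $\mathcal K\subset[k_1,k_2]$ of positive length on which $k^2$ is never a Dirichlet eigenvalue of the limit medium in $B$. By Rellich's lemma the limit problem is uniquely solvable on $\mathcal K$. So Lemma \ref{lem:stab} applies, and $\A_*=0$ on $\mathcal K$.

\emph{Step 1: the total field has a logarithm.} Fix $d$. Let $w_k$ solve the limit equation in $B$ with boundary value $e^{ikx\cdot d}$. It is holomorphic in $k\in\mathbb C$ outside a discrete real set not containing $0$. For $k\in\mathcal K$ we have $u_*=u^i$ outside $B$, and so $\partial_rw_k=\partial_re^{ikx\cdot d}$ on $\partial B$. By analytic continuation this equality also holds near $k=0$. For small real $k$ it follows that $\mathcal Q_k(w_k)=0$, where
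\[
\mathcal Q_k(w)=\int_B(\sigma_*\nabla w\cdot\nabla\bar w-k^2q_*|w|^2).
\]
We have $w_k=1+ik\phi+\Ord(k^2)$ in $H^1(B)$, where $\nabla\cdot(\sigma_*\nabla\phi)=0$ and $\phi=x\cdot d$ on $\partial B$. The function $\phi$ is real and bounded. The coefficient of $k^2$ in $\mathcal Q_k(w_k)=0$ gives
\[
\int_B(\sigma_*\nabla\phi\cdot\nabla\phi-q_*)=0,\qquad\text{and hence}\qquad\mathcal Q_k(e^{ik\phi})=0.
\]
For small $k$, however, $w_k$ is the unique minimizer of $\mathcal Q_k$ with its boundary value. Thus $w_k=e^{ik\phi}$ for small $k$, and by analyticity also for $k\in\mathcal K$.

Extend $\phi$ by $x\cdot d$ outside $B$. By Lemma \ref{lem:stab}, $ue^{-ik\phi}\to1$ uniformly. We may therefore write
\[
u=e^{\ell+iS}\quad\text{in }X_\rho,\qquad k\in\mathcal K,
\]
where $\ell$ and $S$ are real, single-valued, and in $H^1\cap L^\infty$ on bounded sets, and $\ell\to0$ uniformly. Outside $B$,
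\[
S=kx\cdot d+s,\qquad\ell+is=\log(1+v),\qquad v=u^s/u^i.
\]
With $m=e^\ell$, the equation for $u$ splits into
\begin{equation}\label{eq:split}
\nabla\cdot(m^2\sigma\nabla S)=0,\qquad\nabla\cdot(\sigma\nabla m)=m(\sigma\nabla S\cdot\nabla S-k^2q).
\end{equation}
Both equations hold weakly, with zero flux through $\partial D_\rho$.

\emph{Step 2: the modulus is almost constant.} A dot will denote $\partial_k$. By \eqref{eq:stab}, $u$ and $\dot u$ are bounded in $\mathcal H$. Write $u^s=e^{ikr}r^{-(N-1)/2}b$. Green's representation on $\partial B$ shows that $b$ and $\dot b$ are smooth functions of $(1/r,\hat x)\in[0,1/(2R_0)]\times\mathbb S^{N-1}$, with uniform bounds on every derivative. At $1/r=0$ we have $b=\A(\cdot,d)$. On the sphere of radius $R=1/\delta$ it follows that $|b|+|b_r|\leq C\delta$, and so
\begin{equation}\label{eq:v}
|v|+|v_r|\leq C\delta R^{-(N-1)/2},\qquad|\dot v|+|\dot v_r|\leq CR^{-(N-1)/2}.
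\end{equation}

Test \eqref{eq:pde} and its $k$-derivative with $\bar u$, and test the first equation of \eqref{eq:split} with $S$. With volume integrals taken over $B_R\setminus D_\rho$, we get
\begin{align*}
\int(\sigma\nabla u\cdot\nabla\bar u-k^2q|u|^2)&=\int_{\partial B_R}m^2\ell_r,\\
2k\int q|u|^2=\Re\int_{\partial B_R}(\dot u\bar u_r-\bar u\dot u_r)&=\int_{\partial B_R}m^2(2S_r\dot S-\dot\ell_r),\\
\int m^2\sigma\nabla S\cdot\nabla S&=\int_{\partial B_R}m^2SS_r .
\end{align*}
Now $\sigma\nabla u\cdot\nabla\bar u=\sigma\nabla m\cdot\nabla m+m^2\sigma\nabla S\cdot\nabla S$, and $k\dot S-S=k\dot s-s$ outside $B$. Hence
\begin{equation}\label{eq:identity}
\int\sigma\nabla m\cdot\nabla m=\int_{\partial B_R}m^2\Big[(k\dot s-s)S_r+\ell_r-\frac k2\dot\ell_r\Big].
\end{equation}
Expand the right side in $v$, using $S_r=k\,d\cdot\hat x+s_r$. Each nonlinear term contains a factor $v$ or $v_r$, so by \eqref{eq:v} these terms contribute $\Ord(\delta)$. The linear part equals $f-\frac k2\dot f$, where
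\[
f(k)=\Re\int_{\partial B_R}\big(v_r+2ik(d\cdot\hat x)v\big)=-\Re\frac{\A(d,d)}{c_k}=\Ord(\delta)
\]
by \eqref{eq:far}. Integrating over $\mathcal K$, and integrating the term $k\dot f$ by parts, we find
\[
\int_{\mathcal K}\int\sigma\nabla m\cdot\nabla m\,dx\,dk\leq C\delta.
\]
Let $\mathcal D$ consist of the coordinate vectors $e_i$ and the vectors $e_{il}=(e_i+e_l)/\sqrt2$, $i<l$. We can choose $k\in\mathcal K$, depending on $j$, such that
\begin{equation}\label{eq:flat}
\int_{B_{1/\delta}\setminus D_\rho}|\nabla m_d|^2\leq C\delta,\qquad d\in\mathcal D.
\end{equation}

\emph{Step 3: the phase is almost linear in $d$.} Put $Z=\sqrt2S_{e_{il}}-S_{e_i}-S_{e_l}$. We claim that
\begin{equation}\label{eq:linear}
\int_{B\setminus D_\rho}|\nabla Z|^2=o(\rho^N).
\end{equation}
The Helmholtz equation determines the Taylor coefficients of $b$ at $1/r=0$ recursively, as differential operators on the sphere applied to $\A(\cdot,d)$. By interpolation, every derivative of $\A(\cdot,d)$ is $\Ord(\delta^{1/2})$. Hence $|b|\leq C(\delta^{1/2}+r^{-N})$. Outside $B$ the linear parts of the phases cancel in $Z$, so
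\[
|Z|\leq C\rho^{N/2}r^{-(N-1)/2},\qquad r\geq1/\rho .
\]
Let $0\leq\chi\leq1$ equal $1$ on $B_{1/\rho}$ and vanish outside $B_{2/\rho}$, with $|\nabla\chi|\leq C\rho$. Then $\|Z\nabla\chi\|_{L^2}^2\leq C\rho^{N+1}$.

Testing the first equation of \eqref{eq:split} with $m_d^{-2}\chi^2Z$ gives
\[
\int\sigma\nabla S_d\cdot\nabla(\chi^2Z)=2\int\chi^2Z\,\sigma\nabla S_d\cdot\nabla\ell_d .
\]
Testing \eqref{eq:pde} with $(\chi Z)^2\bar u_d$, and using $1/2\leq|u_d|\leq2$ and Poincar\'e's inequality, gives
\[
\|\chi Z\nabla S_d\|_{L^2}\leq2\|\chi Z\nabla u_d\|_{L^2}\leq C\|\chi Z\|_{H^1}\leq C\rho^{-1}\|\nabla(\chi Z)\|_{L^2}.
\]
Combine the three directions that occur in $Z$, and use \eqref{eq:flat}. The result is
\[
\|\nabla(\chi Z)\|_{L^2}^2\leq C\rho^{N+1}+C\delta^{1/2}\rho^{-1}\|\nabla(\chi Z)\|_{L^2}.
\]
Since $\delta\rho^{-2}=o(\rho^N)$, this proves \eqref{eq:linear}.

\emph{Step 4: blow-up at the obstacle.} For $y\in B\setminus\bar D$ put $\psi_d(y)=S_d(\rho y)/(k\rho)$, and regard $m_d,\sigma,q$ as functions of $y=x/\rho$. Then \eqref{eq:split} becomes
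\begin{equation}\label{eq:blow}
\nabla\cdot(m_d^2\sigma\nabla\psi_d)=0,\qquad m_d(\sigma\nabla\psi_d\cdot\nabla\psi_d-q)=(k\rho)^{-2}\nabla\cdot(\sigma\nabla m_d).
\end{equation}
By \eqref{eq:flat} and \eqref{eq:linear},
\begin{equation}\label{eq:blow2}
\rho^{-2}\nabla m_d\to0,\qquad\nabla(\sqrt2\psi_{e_{il}}-\psi_{e_i}-\psi_{e_l})\to0\qquad\text{in }L^2.
\end{equation}
Flatten a piece of $\partial D$ by a fixed bi-Lipschitz map, push the medium forward, and reflect the medium and the functions evenly across the flat piece. Because the fluxes through it vanish, \eqref{eq:blow} and \eqref{eq:blow2} now hold in a full ball $U$. The coefficients are still uniformly elliptic, and the $\psi_d$ are even.

The right side of the second equation in \eqref{eq:blow} tends to zero as a distribution. Testing with nonnegative functions shows that $\nabla\psi_d$ is bounded in $L^2_{loc}(U)$. Since $m_d\to1$ uniformly, the first equation gives $\nabla\cdot(\sigma\nabla\psi_d)\to0$ in $H^{-1}_{loc}(U)$. Subtract constants and pass to a subsequence such that $\psi_d\rightharpoonup\Phi_d$ in $H^1_{loc}(U)$, $\sigma$ $H$-converges to some $\hat\sigma$, and $q\to\hat q$ weakly-$*$. Then
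\[
\nabla\cdot(\hat\sigma\nabla\Phi_d)=0,\qquad\hat\sigma\nabla\Phi_d\cdot\nabla\Phi_d=\hat q,\qquad\sqrt2\,\nabla\Phi_{e_{il}}=\nabla\Phi_{e_i}+\nabla\Phi_{e_l}.
\]
By polarization, the even map $(\Phi_{e_1},\dots,\Phi_{e_N})$ satisfies \eqref{eq:morph}. This contradicts Lemma \ref{lem:fold}.
\end{proof}

Adding absorption to the cloak does not improve the order.

\begin{cor}\label{cor:loss}
Theorem \ref{thm:band}{\rm(ii)} remains true for the media $(\sigma-i\sigma'',q+iq'')$, where $(\sigma,q)\in\mathcal M_\rho(\Lambda)$, and where $0\leq\sigma''\leq\Lambda I$ and $0\leq q''\leq\Lambda$ are real, vanish outside $\Omega$, and depend arbitrarily on $k$.
\end{cor}

\begin{proof}
Suppose that a sequence of such media violates the bound. Choose a subsequence and $\mathcal K$ from the real parts, as above. Let $u',V'$ refer to the absorbing medium, and $u,V$ to its real part. Put
\[
\beta(w,\varphi)=\int(\sigma''\nabla w\cdot\nabla\varphi+k^2q''w\varphi).
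\]
The energy identity and \eqref{eq:far} give $\beta(u',\overline{u'})\leq CV'$. Since $a_k(u'-u,\cdot)=i\beta(u',\cdot)$, \eqref{eq:stab} gives $\|u'-u\|^2_{\mathcal H}\leq CV'$. Hence also $\beta(u,\bar u)\leq CV'$. By \eqref{eq:recip} and the Schwarz inequality, $V\leq CV'$ on $\mathcal K$. The preceding proof used the smallness of $V$ only on $\mathcal K$, so it gives a contradiction again.
\end{proof}

\section{Optimality at a single frequency}

In this section we prove Theorem \ref{thm:one}(ii). We take $R_0$ as the unit of length, so that $\kappa=kR_0$ and $\varrho=\rho/R_0$. The notation $\alpha,\nu_n,j_n,h_n,d_n$ is that of Section 3, but $\kappa$ need not be small. For $\zeta\in\mathbb C$ let $u$ solve
\[
(r^{N-1}\sigma_1u')'=\big((\zeta-\alpha^2)\sigma_2r^{N-3}-\kappa^2qr^{N-1}\big)u,\qquad u(\varrho)=1,\quad(\sigma_1u')(\varrho)=0.
\]
Put $Q(\zeta)=(\sigma_1u')(1)$ and $m(\zeta)=u(1)/Q(\zeta)$. The mode of degree $n$ corresponds to $\zeta=\nu_n^2$. Fix an integer $n_0\geq1+2\Lambda\kappa$, and let $z_*=\nu_{n_0}$.

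\begin{lem}\label{lem:count}
There are $M_0$ and $C$, depending only on $N,k,R_0,\Lambda$, with the following property. If $M\geq M_0$ is an integer and $V(k)\leq M^{-3M}$, then
\[
M\leq C\,\frac{Q((z_*+1)^2)}{Q(z_*^2)} .
\]
\end{lem}

\begin{proof}
We compare the spectral measure of the cloak with that of free space, using standard Sturm--Liouville theory \cite[Ch.~9]{Tes}. The function $Q$ is entire of order at most $1/2$. Its zeros $-\lambda_l$ are simple, with $1-z_*^2\leq\lambda_1<\lambda_2<\cdots$. Moreover
\[
m(\zeta)=\int\frac{d\tau(\lambda)}{\zeta+\lambda},
\]
where $\tau$ is a positive measure with support $\{\lambda_l\}$.

For free space the corresponding function $m_0$ satisfies $m_0(\nu_n^2)=j_n(1)/j_n'(1)$. Under the substitution $r=e^{-x}$, $y=r^\alpha u$, it becomes the Weyl function of $-d^2/dx^2-\kappa^2e^{-2x}$ on $x>0$, with $y'(0)+\alpha y(0)=0$. Its measure $\tau_0$ has finitely many atoms, all in $[1-z_*^2,0]$. For $\lambda=t^2>0$,
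\[
d\tau_0=\frac2\pi\,\frac{t^2\,dt}{|f'(0)+\alpha f(0)|^2},
\]
where $f\sim e^{itx}$ is the Jost solution. Its Bessel series gives $|f(0)|\leq C$ and $|f'(0)|\leq C(1+t)$. The Wronskian identity gives $t\leq|f(0)|\,|f'(0)+\alpha f(0)|$. Hence
\begin{equation}\label{eq:density}
c\,\frac{t^2\,dt}{1+t^2}\leq d\tau_0\leq C\,dt,\qquad\lambda=t^2>0.
\end{equation}

Let $z_l=z_*+1+l$ for $1\leq l\leq M$. At $r=1$ we have
\[
m(\nu_n^2)=\frac{j_n+d_nh_n}{j_n'+d_nh_n'},\qquad|d_n|\leq CV(k).
\]
For $n\geq n_0$ we also have $j_n'/j_n\geq c$ and $|h_n/j_n|+|h_n'/j_n|\leq C^nn^{2n}$. The hypothesis therefore implies
\begin{equation}\label{eq:interp}
|m(z_l^2)-m_0(z_l^2)|\leq C^MM^{-M},\qquad1\leq l\leq M.
\end{equation}

Put $\Pi(z)=\prod_l(z+z_l)$ and $w(\lambda)=\prod_l(\lambda+z_l^2)^{-1}$. For real polynomials $p$ with $2\deg p<M$, set
\[
\|p\|^2=\int p^2w\,d\tau,\qquad\|p\|_0^2=\int p^2w\,d\tau_0,\qquad g(z)=\frac{p(-z^2)}{\Pi(z)}.
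\]
Then $|g(it)|^2=(p^2w)(t^2)$. Apply Cauchy's formula to $zg(z)/(1+z)$ in the right half-plane. By \eqref{eq:density},
\begin{equation}\label{eq:hardy}
|g(z)|\leq C\|p\|_0,\qquad z\geq1.
\end{equation}
In the partial fraction expansion $p^2w=\sum_lc_l/(\lambda+z_l^2)$ we have
\[
|c_l|=4z_l^2g(z_l)^2\prod_{l'\neq l}\frac{z_{l'}+z_l}{|z_{l'}-z_l|}\leq\frac{(CM)^{M+1}}{(l-1)!\,(M-l)!}\,\|p\|_0^2\leq C^M\|p\|_0^2.
\]
Together with \eqref{eq:interp}, this gives $\frac12\|p\|_0^2\leq\|p\|^2\leq2\|p\|_0^2$ for large $M$.

Consider $K(z)=\sup_pp(-z^2)^2/\|p\|^2$. By \eqref{eq:hardy}, $K(z_*)\leq C\Pi(z_*)^2$. For a lower bound, let $P$ be the monic polynomial whose zeros are the atoms of $\tau_0$. Let $\Pi_1$ be $\Pi$ with its first $2\deg P+1$ factors removed, and define $p$ by
\[
p(-z^2)=P(-z^2)\big(\Pi_1(z)+\Pi_1(-z)\big).
\]
Then $2\deg p<M$ and $|g(it)|\leq C/(1+|t|)$, so $\|p\|_0\leq C$. Also $|g(z_*+1)|\geq c$, because $\Pi_1(-z_*-1)>0$. Thus
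\begin{equation}\label{eq:Kratio}
\frac{K(z_*+1)}{K(z_*)}\geq c\,\frac{\Pi(z_*+1)^2}{\Pi(z_*)^2}=c\Big(\frac{2z_*+2+M}{2z_*+2}\Big)^2\geq cM^2.
\end{equation}

On the other hand, $K(z)=\sum_{2n<M}p_n(-z^2)^2$, where the $p_n$ are the orthonormal polynomials of $w\,d\tau$. By the min-max principle, the zeros $\theta_1<\dots<\theta_n$ of $p_n$ satisfy $\theta_l\geq\lambda_l$. Hadamard's factorization of $Q$ now gives
\[
\Big|\frac{p_n(-(z_*+1)^2)}{p_n(-z_*^2)}\Big|=\prod_{l=1}^n\frac{(z_*+1)^2+\theta_l}{z_*^2+\theta_l}\leq\prod_{l=1}^\infty\frac{(z_*+1)^2+\lambda_l}{z_*^2+\lambda_l}=\frac{Q((z_*+1)^2)}{Q(z_*^2)}.
\]
Comparison with \eqref{eq:Kratio} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}{\rm(ii)}]
Let $n\in\{n_0,n_0+1\}$ and $\zeta=\nu_n^2$. The function $y=r\sigma_1u'/u$ satisfies $y(\varrho)=0$ and
\[
ry'=\big[n(n+N-2)\sigma_2-\kappa^2r^2q\big]-(N-2)y-y^2/\sigma_1 .
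\]
The bracket lies between two positive constants. Hence $0\leq y\leq C$, and $y(1)\geq c$ when $\varrho\leq1/2$. It follows that
\[
c\leq Q(\nu_n^2)=y(1)\exp\int_\varrho^1\frac{y\,dr}{r\sigma_1}\leq\rho^{-C}.
\]
For a suitable $C'$, the conclusion of Lemma \ref{lem:count} therefore fails with $M=\lceil\rho^{-C'}\rceil$. So $V(k)>M^{-3M}$, which proves the first bound.

Now let $\sigma_1=\sigma_2=\gamma$ with $\Var\gamma\leq\Lambda$. To estimate $Q$ we may assume that $\gamma$ is smooth, by approximation in $L^1$. The bounded function $\xi=y/\gamma-n$ satisfies
\[
r\xi'=-(y/\gamma+n+N-2)\xi-\kappa^2r^2q/\gamma-ry\gamma'/\gamma^2 .
\]
Thus $|\xi|'\leq-|\xi|/r+Cr+C|\gamma'|$, and $\int_\varrho^1|\xi|\,dr/r\leq C$. Consequently
\[
c\rho^{-n}\leq Q(\nu_n^2)\leq C\rho^{-n}.
\]
The conclusion of Lemma \ref{lem:count} now fails with $M=\lceil C'/\rho\rceil$. Hence $V(k)>M^{-3M}\geq\rho^{C/\rho}$.
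\end{proof}

\section{Finite realization by a lossy layer}

We now replace the sound-hard layer by the FSH layer of \cite{LLS}. As in \cite{KOVW,LS}, its absorption gives estimates that do not depend on the contents. Let $D'\Subset D$ be the cloaked region, and extend $F_\rho$ by $x/\rho$ on $D_\rho$. In the virtual space, keep one of the media of Theorems \ref{thm:band}(i) and \ref{thm:one}(i) in $X_\rho$, and set
\begin{equation}\label{eq:fsh}
(\sigma,q)=\begin{cases}(\varepsilon I,q_l)&\text{in }D_\rho\setminus D'_\rho,\\(\sigma_a,q_a)&\text{in }D'_\rho.\end{cases}
\end{equation}
Here $q_l$ is a fixed constant with $\Im q_l>0$. The contents are arbitrary bounded coefficients, with $\sigma_a$ real, symmetric and uniformly positive, and $\Im q_a\geq0$. Denote the total field and the amplitude by $u'$ and $\A'$; they exist by the argument of Section 2. Let $u$ and $\A$ refer to the sound-hard layer.

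\begin{thm}\label{thm:fsh}
Let $k$ range over a compact subset of $(0,\infty)$. There are $c,C,\rho_0>0$, independent of the contents, such that
\[
|\A'(\hat x,d)-\A(\hat x,d)|\leq C\sqrt\varepsilon\,\rho^{N-1}\qquad\text{for }\rho<\rho_0,\quad0<\varepsilon\leq c\rho^2.
\]
In particular, \eqref{eq:fsh} attains the rate of Theorem \ref{thm:band}{\rm(i)} when $\varepsilon\leq\rho^6$, and that of Theorem \ref{thm:one}{\rm(i)} when $\varepsilon\leq\rho^{1/\rho}$.
\end{thm}

\begin{proof}
As $\rho\to0$, the media of Section 3 tend to $(I,1)$ almost everywhere; see \eqref{eq:small}. So Lemma \ref{lem:stab} gives \eqref{eq:stab} and $|u|\leq C$ for small $\rho$. For $\varphi\in\mathcal H$ with an $H^1$ extension $\tilde\varphi$ to $D_\rho$, put
\[
\Psi(\varphi)=\int_{D_\rho}(\sigma\nabla u'\cdot\nabla\tilde\varphi-k^2qu'\tilde\varphi).
\]
This is independent of the extension, and $a_k(u'-u,\cdot)=-\Psi$.

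Let $\Sigma=\{x\in D_\rho:\operatorname{dist}(x,\partial D_\rho)<\sqrt\varepsilon\}$, so that $|\Sigma|\leq C\sqrt\varepsilon\rho^{N-1}$. Define a seminorm by
\[
[\varphi]^2=\inf\int_\Sigma(\varepsilon|\nabla\tilde\varphi|^2+|\tilde\varphi|^2),
\]
where the infimum is over extensions that vanish in $D_\rho\setminus\Sigma$. Cutting off $E\varphi$ gives
\[
[\varphi]^2\leq C\varepsilon\|\nabla E\varphi\|^2_{L^2(D_\rho)}+C\|E\varphi\|^2_{L^2(\Sigma)}.
\]
By \eqref{eq:ext} and the H\"older and Sobolev inequalities, $[\varphi]\leq o(1)\|\varphi\|_{\mathcal H}$ as $\rho\to0$. For $\varphi=u$ we may truncate $Eu$ so that it is bounded. Caccioppoli's inequality and \eqref{eq:ext} give $\|\nabla Eu\|^2_{L^2(D_\rho)}\leq C\rho^{N-2}$. Hence
\begin{equation}\label{eq:semi}
[u_d]^2\leq C\sqrt\varepsilon\,\rho^{N-1}\qquad\text{for all }d.
\end{equation}

Let $g=\Psi(\overline{u'})$. Using the extension $\overline{u'}$ and taking imaginary parts, we find
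\[
\int_{D_\rho\setminus D'_\rho}|u'|^2\leq C|g|.
\]
Choose $0\leq\chi\leq1$ with $\chi=1$ on $\Sigma$, $\chi=0$ on $D_\rho'$ and $|\nabla\chi|\leq C/\rho$. Using the extension $\chi^2\overline{u'}$ and $\varepsilon\leq c\rho^2$, we then find $\varepsilon\int_{D_\rho}\chi^2|\nabla u'|^2\leq C|g|$. Therefore $|\Psi(\varphi)|\leq C|g|^{1/2}[\varphi]$. The choice $\varphi=\overline{u'}$ gives $|g|^{1/2}\leq C[u']$, and so
\[
|\Psi(\varphi)|\leq C[u'][\varphi].
\]
By \eqref{eq:stab}, $[u'-u]\leq o(1)\|u'-u\|_{\mathcal H}\leq o(1)[u']$. Thus $[u']\leq2[u]$ for small $\rho$. Finally \eqref{eq:recip} gives $|\A'-\A|\leq C[u_d][u_{-\hat x}]$, and \eqref{eq:semi} completes the proof.
\end{proof}

\section{Some discussion on the cloaking schemes}

The SH and FSH constructions of \cite{LLS} leave a monopole and a dipole, both of size $\rho^N$. One neutral layer cancels their leading terms at all frequencies at once, and gains the factor $\rho^2$. By Theorem \ref{thm:band}(ii), further layers and anisotropy of bounded contrast cannot improve this order on a band, however narrow the band is.

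This settles the existence question for the low-frequency structures of \cite{AKLL2}, with positive parameters and a sound-hard core. Such a structure of order $m$, scaled by $\rho$, belongs to a fixed class $\mathcal M_\rho(\Lambda)$ in $\R^2$. By \cite[Section 4]{AKLL2} its amplitude is $o(\rho^{2m})$, uniformly on compact bands. For $m\geq2$ this contradicts the lower bound $c\rho^4$.

At a fixed frequency, on the other hand, Proposition \ref{prop:cancel} provides S-vanishing structures of every order $M$. It requires $\kappa\leq\kappa_0$ and a core of relative radius at most $1/(3L_0M)$, whereas that ratio is fixed at $1/2$ in \cite{AKLL2}. For fixed $M$ one may take $r_*=3LM\rho$. The coating then has size comparable to $\rho$, and \eqref{eq:tail} gives $V(k)\leq C_M\rho^{N+2M}$. The rate $\rho^{c/\rho}$ comes from letting the coating extend to a fixed radius. It requires exact tuning to $k$ and, in the FSH version given here, a lossy layer of exponentially large density.

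Two questions are not answered here. First, Theorem \ref{thm:band}(ii) and Corollary \ref{cor:loss} assume that the real parts of the coefficients do not depend on $k$. We have not treated general causal dispersion. Second, the single-frequency lower bounds concern radial media, and the sharp one concerns scalar coefficients of bounded variation. For $N\geq3$ we do not know whether a nonradial medium in $\mathcal M_\rho(\Lambda)$ can have $V(k)=0$. This is a uniqueness question for an inverse problem with bounded measurable coefficients, a class in which nonuniqueness for Calder\'on's problem has recently been announced \cite{OAI}.

\begin{thebibliography}{99}

\bibitem{AKLL1} H. Ammari, H. Kang, H. Lee and M. Lim, Enhancement of near cloaking using generalized polarization tensors vanishing structures. Part I: The conductivity problem, \emph{Comm. Math. Phys.} 317 (2013), 253--266.

\bibitem{AKLL2} H. Ammari, H. Kang, H. Lee and M. Lim, Enhancement of near-cloaking. Part II: The Helmholtz equation, \emph{Comm. Math. Phys.} 317 (2013), 485--502; arXiv:1110.1922.

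\bibitem{CM} M. Cassier and G. W. Milton, Bounds on Herglotz functions and fundamental limits of broadband passive quasi-static cloaking, arXiv:1610.08592.

\bibitem{CMW} M. Cassier, G. W. Milton and A. Welters, Broadband quasistatic passive cloaking: bounds and limitations in the near-field regime, arXiv:2601.02169.

\bibitem{Cer} A. V. \v{C}ernavski\u{\i}, Finite-to-one open mappings of manifolds, \emph{Mat. Sb.} 65 (1964), 357--369.

\bibitem{CK} D. Colton and R. Kress, \emph{Inverse Acoustic and Electromagnetic Scattering Theory}, 2nd ed., Springer, 1998.

\bibitem{COV} C. Conca, R. Orive and M. Vanninathan, On Burnett coefficients in periodic media, \emph{J. Math. Phys.} 47 (2006), 032902.

\bibitem{DLT} Y. Deng, H. Liu and L. Tao, Exact high-order GPT cancellation in noncircular multilayers, arXiv:2609.08924.

\bibitem{Fug} B. Fuglede, Harmonic morphisms between Riemannian manifolds, \emph{Ann. Inst. Fourier} 28 (1978), 107--144.

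\bibitem{GL} E. Gemida and M. Lim, Cloaking laminate design based on GPT-vanishing structures, arXiv:2601.17932.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GLU} A. Greenleaf, M. Lassas and G. Uhlmann, On nonuniqueness for Calder\'on's inverse problem, \emph{Math. Res. Lett.} 10 (2003), 685--693.

\bibitem{HS} Z. Hashin and S. Shtrikman, A variational approach to the theory of the effective magnetic permeability of multiphase materials, \emph{J. Appl. Phys.} 33 (1962), 3125--3131.

\bibitem{HV} H. Heumann and M. S. Vogelius, Analysis of an enhanced approximate cloaking scheme for the conductivity problem, \emph{Asymptot. Anal.} 87 (2014), 223--246.

\bibitem{KOVW} R. V. Kohn, D. Onofrei, M. S. Vogelius and M. I. Weinstein, Cloaking via change of variables for the Helmholtz equation, \emph{Comm. Pure Appl. Math.} 63 (2010), 973--1016.

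\bibitem{KSVW} R. V. Kohn, H. Shen, M. S. Vogelius and M. I. Weinstein, Cloaking via change of variables in electric impedance tomography, \emph{Inverse Problems} 24 (2008), 015016.

\bibitem{LLRU} J. Li, H. Liu, L. Rondi and G. Uhlmann, Regularized transformation-optics cloaking for the Helmholtz equation: from partial cloak to full cloak, \emph{Comm. Math. Phys.} 335 (2015), 671--712.

\bibitem{LLS} J. Li, H. Liu and H. Sun, Enhanced approximate cloaking by SH and FSH lining, \emph{Inverse Problems} 28 (2012), 075011; arXiv:1108.6255.

\bibitem{Liu} H. Liu, Virtual reshaping and invisibility in obstacle scattering, \emph{Inverse Problems} 25 (2009), 045006.

\bibitem{LS} H. Liu and H. Sun, Enhanced near-cloak by FSH lining, \emph{J. Math. Pures Appl.} 99 (2013), 17--42.

\bibitem{MT} F. Murat and L. Tartar, $H$-convergence, in \emph{Topics in the Mathematical Modelling of Composite Materials}, Birkh\"auser, 1997, 21--43.

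\bibitem{Nor} A. N. Norris, Acoustic integrated extinction, arXiv:1502.07366.

\bibitem{OAI} OpenAI, Nonuniqueness for bounded measurable scalar conductivities in three dimensions, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{PSS} J. B. Pendry, D. Schurig and D. R. Smith, Controlling electromagnetic fields, \emph{Science} 312 (2006), 1780--1782.

\bibitem{Smith} F. T. Smith, Lifetime matrix in collision theory, \emph{Phys. Rev.} 118 (1960), 349--356.

\bibitem{SD} F. Sun and Y. Deng, Existence and uniqueness of generalized polarization tensors vanishing structures, \emph{Math. Ann.} 394 (2026); arXiv:2412.18809.

\bibitem{Tes} G. Teschl, \emph{Mathematical Methods in Quantum Mechanics}, 2nd ed., Amer. Math. Soc., 2014.

\bibitem{Vai} J. V\"ais\"al\"a, Discrete open mappings on manifolds, \emph{Ann. Acad. Sci. Fenn. Ser. A I} 392 (1966).

\end{thebibliography}
\end{document}
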